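\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}\ }
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1.}\ }

\title{The exact saturation number of $C_6$ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The saturation number $sat(n,C_k)$ is the smallest size of an $n$-vertex graph that is edge-maximal without a cycle of length $k$. Exact formulas valid for all large $n$ have been known only for $k\le5$. For $k=6$, Lan, Shi, Wang and Zhang showed that $4n/3-2\le sat(n,C_6)\le(4n+1)/3$ when $n\ge9$. We prove that $sat(n,C_6)=\lfloor(4n+1)/3\rfloor$ for every $n\ge10^6$. A graph on $11$ vertices shows that this formula does not extend to all $n\ge9$.

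\medskip\noindent\textbf{Keywords:} saturation number; cycles; saturated graph; discharging
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. We write $e(G)$ for the number of edges of a graph $G$, $G[U]$ for the subgraph induced by a vertex set $U$, and $e(U)$ for $e(G[U])$. A $k$-path or a $k$-cycle has $k$ edges. A cycle is \emph{short} if its length is $3$ or $4$.

A graph $G$ is \emph{$F$-saturated} if it has no copy of $F$, while joining any two non-adjacent vertices creates one. The least number of edges of such a graph on $n$ vertices is the \emph{saturation number} $sat(n,F)$. It was determined for complete graphs by Erd\H{o}s, Hajnal and Moon~\cite{EHM}, and K\'aszonyi and Tuza~\cite{KT} showed that it is $O(n)$ for every fixed $F$. See~\cite{survey} for a survey. For cycles of fixed length, the following exact formulas are known.

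\begin{thm}
\begin{enumerate}[(a)]
\item {\rm\cite{EHM}} $sat(n,C_3)=n-1$ for $n\ge3$.
\item {\rm\cite{O,T}} $sat(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$.
\item {\rm\cite{C1,C2}} $sat(n,C_5)=\lceil10(n-1)/7\rceil$ for $n\ge21$.
\end{enumerate}
\end{thm}

General bounds for longer cycles were given by Barefoot et al.~\cite{B} and by F\"uredi and Kim~\cite{FK}. Mohammadian, Poursoltani and Tayfeh-Rezaie~\cite{MPT} proved that $sat(n,C_k)=\frac{k-3}{k-4}n+O(1)$ for each fixed even $k\ge28$, which settles part of a conjecture from~\cite{FK}. For the $6$-cycle, Zhang, Luo and Shigeno~\cite{ZLS} obtained the bounds $\lceil7n/6\rceil-2$ and $\lfloor(3n-3)/2\rfloor$. The best previous result is due to Lan, Shi, Wang and Zhang.

\begin{thm}[\cite{LSWZ}]\label{old}
If $n\ge9$, then $4n/3-2\le sat(n,C_6)\le(4n+1)/3$.
\end{thm}

The authors of~\cite{MPT} remark that their method also yields $sat(n,C_6)=4n/3+O(1)$. Theorem~\ref{old} leaves two or three possible values for every $n$. We determine the correct one when $n$ is large.

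\begin{thm}\label{main}
If $n\ge10^6$, then
\[
sat(n,C_6)=\left\lfloor\frac{4n+1}{3}\right\rfloor .
\]
\end{thm}

The formula does not hold throughout the range of Theorem~\ref{old}, since it would give $15$ for $n=11$.

\begin{prop}\label{small}
$sat(11,C_6)\le14$.
\end{prop}

An order this small is within reach of a computer search, and we claim no priority for Proposition~\ref{small}. The threshold $10^6$ has not been optimized. We do not determine which smaller values of $n$ are exceptional.

Our lower bound is proved independently of the one in~\cite{LSWZ}, in two steps. We first show that a large sparse $C_6$-saturated graph has two $4$-paths with the same ends whose inner vertices all have degree two. We then show that this configuration forces $3e(G)\ge4n-1$, whatever the value of $n$. Both steps distribute edges over distance layers, as is done in~\cite{LSWZ,MPT}. The second step also uses a vertex set that maximizes a linear potential, in the spirit of the potential method of Kostochka and Yancey~\cite{KY}. A related procedure, which grows a dense vertex set together with its pendant vertices, is used by Liu, Wang and Gong~\cite{LWG} for the family $\{C_4,C_5,C_6\}$.

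Section 2 gives the construction for Proposition~\ref{small}. Section 3 states the two steps as Theorems~\ref{nopar} and~\ref{par} and deduces Theorem~\ref{main}. Section 4 lists the lemmas that we need, whose proofs are in the Appendix. Theorems~\ref{nopar} and~\ref{par} are proved in Sections 5 and 6.

The following notation is used for a $C_6$-saturated graph $G$ on $n\ge6$ vertices. Any two non-adjacent vertices of $G$ are joined by a $5$-path. A \emph{leaf} is a vertex of degree one, and its neighbour is a \emph{support}. A support has only one leaf, since two leaves with a common neighbour are not joined by a $5$-path. Let $V$ be the set of vertices that are not leaves, and call $G[V]$ the \emph{core}. Every path between vertices of $V$ lies in the core. \emph{For $v\in V$, the neighbourhood $N(v)$ and the degree $d(v)$ are always taken in the core.} For $U\subseteq V$, let $\sigma(U)$ be the number of supports in $U$, and put $\sigma(v)=\sigma(\{v\})$. A \emph{thread} is a path $xabcy$ in the core with $d(a)=d(b)=d(c)=2$. Two distinct threads are \emph{parallel} if they have the same ends.

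\section{Proof of Proposition~\ref{small}}

Take $K_{2,3}$ with parts $\{q_1,q_2\}$ and $\{x,y,z\}$, and add paths $xs_1s_2y$ and $xt_1t_2t_3t_4y$ through six new vertices. The resulting graph has $11$ vertices and $14$ edges. In $K_{2,3}$, all cycles have length $4$, and the paths from $x$ to $y$ have length $2$ or $4$. Hence every cycle of our graph has length $4,5,7,8$ or $9$.

One automorphism exchanges $q_1$ and $q_2$. Another exchanges $x$ and $y$ and reverses the two added paths. Up to these symmetries, each of the $41$ non-adjacent pairs is the pair of ends of one of the following $5$-paths:
\[
\begin{array}{llll}
xt_1t_2t_3t_4y, & xs_1s_2yq_1z, & xq_1zq_2ys_2, & xq_1yt_4t_3t_2,\\
xs_1s_2yt_4t_3, & xq_1zq_2yt_4, & q_1xs_1s_2yq_2, & q_1zq_2ys_2s_1,\\
q_1yt_4t_3t_2t_1, & q_1zq_2xt_1t_2, & zq_1yq_2xs_1, & zq_1yq_2xt_1,\\
zq_1yt_4t_3t_2, & s_1s_2yq_1xt_1, & s_1s_2yt_4t_3t_2, & s_1xq_1yt_4t_3,\\
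s_1xt_1t_2t_3t_4, & t_1xq_1yt_4t_3, & t_1xs_1s_2yt_4. &
\end{array}
\]
So the graph is $C_6$-saturated.\qed

\section{Proof of Theorem~\ref{main}}

A set $L$ is \emph{$2$-dominating} in $G$ if every vertex of $G$ is at distance at most two from $L$.

\begin{thm}\label{nopar}
Let $G$ be a $C_6$-saturated graph on $n\ge6$ vertices with no parallel threads. If $L\subseteq V$ is $2$-dominating in $G$, then $8e(G)\ge11n-27|L|$.
\end{thm}

\begin{thm}\label{par}
Let $G$ be a $C_6$-saturated graph on $n$ vertices with two parallel threads. Then $3e(G)\ge4n-1$.
\end{thm}

A small $2$-dominating set is supplied by the usual greedy covering argument.

\begin{lem}\label{dom}
Let $G$ be a graph on $n\ge2$ vertices with diameter at most five, and let $\sqrt{2e(G)}\le M\le n$. Then $G$ has a $2$-dominating set of size at most $M(1+\ln(n/M))+1$.
\end{lem}

\pf Let $Z\subseteq V(G)$, and let $m$ be the largest number of vertices of $Z$ within distance two of a single vertex. For every $(u,v)\in Z\times Z$ there is an ordered pair $(u',v')$ of adjacent vertices such that $u$ is within distance two of $u'$ and $v$ is within distance two of $v'$. Thus $|Z|^2\le2e(G)m^2$, and $m\ge|Z|/M$.

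We may therefore choose vertices one at a time so that each covers at least a $1/M$ fraction of the vertices still uncovered. After $\lceil M\ln(n/M)\rceil$ steps at most $M$ vertices remain, and we add all of them.\qed

\pfof{Theorem~\ref{main}} The upper bound is part of Theorem~\ref{old}. Let $G$ be a $C_6$-saturated graph on $n\ge10^6$ vertices with $sat(n,C_6)$ edges, so that $3e(G)\le4n+1$.

Apply Lemma~\ref{dom} with $M=1.64\sqrt n$. Here $t=n/M>609$, and $(1+\ln t)/t<0.0122$ for all $t\ge609$. Hence $G$ has a $2$-dominating set $L$ with $|L|\le0.0122n+1$. Replacing leaves by their supports, we may take $L\subseteq V$. If $G$ had no parallel threads, Theorem~\ref{nopar} would give
\[
n\le81|L|+8\le0.9882n+89,
\]
which is false. So Theorem~\ref{par} applies, and $e(G)\ge\lceil(4n-1)/3\rceil=\lfloor(4n+1)/3\rfloor$.\qed

\section{Several Lemmas}

From now on, $G$ is a $C_6$-saturated graph on $n\ge6$ vertices. Since $G$ has no $6$-cycle,
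\begin{equation}\label{common}
\text{a $4$-path contains every common neighbour of its ends.}
\end{equation}

The degree conclusions of the first lemma go back to~\cite{B}. The second lemma is close to the lemmas on paths of degree-two vertices in~\cite[Section 4.1]{MPT}.

\begin{lem}\label{supp}
The core has minimum degree at least two, and every support $s$ has the following properties.
\begin{enumerate}[(a)]
\item There is a $4$-path from $s$ to every other vertex of $V$, and a $3$-path from $s$ to every other support.
\item If $stu$ is a path in the core, then $t$ has a neighbour $t'\notin\{s,u\}$ such that some short cycle contains $tt'$ and one of $ts,tu$. In particular, every vertex of $N(s)$ has degree at least three.
\item The vertices of any $4$-cycle through $s$ lie in a set $D\subseteq V$ of size five such that either
\begin{enumerate}[(i)]
\item $G[D]$ has at least seven edges and minimum degree at least two, or
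\item $G[D]\cong K_{2,3}$, and the part of size two contains no support.
\end{enumerate}
\end{enumerate}
\end{lem}

A set $D$ as in (c) is called a \emph{patch}. It is \emph{dense} in case (i) and \emph{sparse} in case (ii). By (a) and (c), any two adjacent supports lie in a dense patch. We often use (b) in the following form: a vertex of degree two is not adjacent to a support.

\begin{lem}\label{thread}
\begin{enumerate}[(a)]
\item Every cycle of length at least four has at least two vertices of degree at least three.
\item Two distinct threads with a common end are parallel. They have no common inner vertex, and their ends are adjacent.
\end{enumerate}
\end{lem}

Define the \emph{potential} of $T\subseteq V$ by
\[
\rho(T)=3e(T)-4|T|-\sigma(T).
\]
Each leaf accounts for one vertex and one edge of $G$, so
\begin{equation}\label{total}
\rho(V)=3e(G)-4n.
\end{equation}
We call $T$ \emph{improvable} if $\rho(T')>\rho(T)$ for some $T'$ with $T\subseteq T'\subseteq V$. For $k\ge1$, a \emph{$k$-ear} of $T$ is a path or cycle $z_0z_1\cdots z_{k+1}$ with $z_0,z_{k+1}\in T$ whose \emph{inner vertices} $z_1,\dots,z_k$ are outside $T$. In the case of a cycle, $z_0=z_{k+1}$. For such an ear,
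\begin{equation}\label{eargain}
\rho(T\cup\{z_1,\dots,z_k\})\ge\rho(T)+3-k-\sigma(\{z_1,\dots,z_k\}).
\end{equation}

\begin{lem}\label{patch}
Let $T\subseteq V$, and let $D$ be a patch with $k=|D\setminus T|\in\{1,2,3,4\}$. Put $\Delta=\rho(T\cup D)-\rho(T)$.
\begin{enumerate}[(a)]
\item If $D$ is dense, then $\Delta\ge k$ for $k\le3$, and $\Delta\ge1$ for $k=4$.
\item If $D$ is sparse, then $\Delta\ge1$ for $k\le3$, and $\Delta\ge2-\sigma(D\setminus T)$ for $k=4$.
\end{enumerate}
Each bound increases by $3$ if some edge of $G[T\cup D]$ lies in neither $G[T]$ nor $G[D]$.
\end{lem}

\begin{lem}\label{ear}
A set $T\subseteq V$ with a $1$-ear or a $2$-ear is improvable.
\end{lem}

\begin{lem}\label{closed}
Let $S\subseteq V$, and suppose that $\rho(T)<\rho(S)$ whenever $S\subsetneq T\subseteq V$. Then
\begin{enumerate}[(a)]
\item $S$ has no $1$-ear and no $2$-ear;
\item at least two inner vertices of every $3$-ear of $S$ are supports;
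\item every short cycle that meets $S$ lies in $G[S]$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem~\ref{nopar}}

Let $A$ and $B$ be the sets of vertices of $V$ at distance one and two from $L$, respectively. Since every leaf is within distance two of $L$, there is no support in $B$. For each $a\in A$, fix a neighbour $h(a)\in L$. An edge $ab$ with $a\in A$ and $b\in B$ is \emph{thin} if $d(b)=2$ and the other neighbour of $b$ is a vertex of degree two in $B$. For every edge $ab$ with $a\in A$ and $b\in B$, let
\[
\tau(ab)=\begin{cases}
3&\text{if $d(a)=2$ or $a$ is a support};\\
2&\text{if $d(a)=3$, $a$ is not a support and $ab$ is not thin};\\
1&\text{otherwise}.
\end{cases}
\]
Every edge of the core that is not inside $L$ divides a charge of $8$ between its ends as follows.
\begin{enumerate}[(1)]
\item An edge between $L$ and $A$ gives $8$ to its end in $A$.
\item An edge inside $A$ gives $4$ to each end, unless one end is a support of degree two. In that case it gives $6$ to that end and $2$ to the other, which has degree at least three and is not a support.
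\item An edge $ab$ with $a\in A$ and $b\in B$ gives $\tau(ab)$ to $a$ and $8-\tau(ab)$ to $b$.
\item An edge inside $B$ gives $4$ to each end, unless exactly one end $b$ has degree two. In that case it gives $3+\tau(ab)$ to $b$ and $5-\tau(ab)$ to the other end, where $a$ is the neighbour of $b$ in $A$.
\end{enumerate}
The \emph{deficit} of $v\in V$ is the amount, if any, by which its charge falls short of $11+3\sigma(v)$. We have
\[
8e(G)-11n=8e(V)-\sum_{v\in V}\bigl(11+3\sigma(v)\bigr),
\]
so it suffices to bound the total deficit by $27|L|$. The vertices of $L$ contribute at most $14|L|$.

\claim1 The supports in $A$ have total deficit at most $6|L|$.

\pf A support $s\in A$ receives $8$ from $sh(s)$ and at least $3$ from each other edge. By (1) and (2), it has a deficit only if $N(s)=\{h(s),b\}$ with $b\in B$, and the deficit is then $3$.

Suppose that three such supports $s_1,s_2,s_3$ have the same neighbour $x\in L$, and let $N(s_i)=\{x,b_i\}$. As $x$ has no neighbour in $B$, the $3$-path from $s_i$ to $s_j$ must be $s_ib_ib_js_j$. So $b_1b_2b_3$ is a triangle, and $xs_1b_1b_2b_3s_3$ is a $6$-cycle. Hence each vertex of $L$ accounts for at most two such supports.\qed

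\claim2 After some transfers of charge among themselves, the other vertices of $A$ have total deficit at most $3|L|$.

\pf Let $a\in A$ not be a support. It receives $8$ from $ah(a)$. If $d(a)=2$, its other edge gives it at least $3$. If $d(a)\ge4$, each other edge gives it at least $1$. If $d(a)=3$, a thin edge gives it $1$ and any other edge gives it at least $2$. So $a$ has a deficit only if $d(a)=3$ and two of its edges are thin, and the deficit is then $1$. Call such a vertex a \emph{fork at $h(a)$}.

A fork $a$ has no neighbour in $A$. Each of its thin edges begins an \emph{arm} $abcz$, where $b,c\in B$ have degree two and $z\in A$. Here $z\ne a$, since otherwise no $5$-path joins $b$ to $h(a)$.

For each $x\in L$ at which there is a fork, fix one fork $a$ at $x$ and one arm $abcz$. We show that every fork $a'\notin\{a,z\}$ at $x$ also has an arm ending at $z$. Take a $5$-path $a'v_1v_2v_3v_4b$, so that $v_4\in\{a,c\}$. Suppose that $v_1=x$. If $v_4=a$, then $v_3,v_2\in B$, although $v_2$ is adjacent to $x$. If $v_4=c$, then $v_3=z$ and $v_2\ne a$, so $xv_2zcba$ is a $6$-cycle. Thus $v_1\ne x$, and $a'v_1v_2v_3$ is an arm. Since $v_3\in A$, we get $v_4=c$ and $v_3=z$, as required.

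Let $z$ send $1$ to every fork at $x$ other than itself, and do this for every $x$. The payments made by a vertex $z$ correspond to distinct arms, and hence to distinct edges from $z$ to $B$. Each of these edges gave $z$ at least $1$, so $z$ keeps at least $8$. It is not a support, because $d(c)=2$. Thus only the chosen vertices $z$ can now have a deficit, of at most $3$ each.\qed

\claim3 The vertices of degree two in $B$ have total deficit at most $2|L|$.

\pf Let $b\in B$ have $N(b)=\{a,c\}$ with $a\in A$. Neither neighbour is a support. If $c\in A$, then $b$ receives $16-\tau(ab)-\tau(cb)$. If $c\in B$, then $b$ receives $11$ when $d(c)\ge3$. When $c\in B$ and $d(c)=2$, the edge $ab$ is thin and $b$ receives $12-\tau(ab)$.

So $b$ has a deficit only if $d(a)=d(c)=2$, and the deficit is at most $2$. In this case Lemma~\ref{thread}(a) shows that $b$ is the middle vertex of a thread with end $h(a)$. Since $G$ has no parallel threads, each vertex of $L$ is an end of at most one thread, by Lemma~\ref{thread}(b).\qed

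\claim4 The other vertices of $B$ have total deficit at most $2|L|$.

\pf Let $c\in B$ have degree at least three and a positive deficit. It receives at least $5$ from each edge to $A$ and at least $2$ from each edge inside $B$. Hence $N(c)=\{z,b,b^*\}$ with $z\in A$ and $b,b^*\in B$. Moreover $\tau(zc)\ge2$, and we may assume that $c$ receives $2$ from $bc$ and at most $3$ from $b^*c$. So $d(b)=d(b^*)=2$, and the neighbour $a$ of $b$ in $A$ has degree two. Assign $c$ to $x=h(a)$.

Every cycle through $b$ contains the path $xabc$, and $xc\notin E(G)$. So $b$ is on no short cycle. Lemma~\ref{supp}(b), applied to $zcb^*$, now shows that $z$ is not a support. If $d(z)=2$, the deficit of $c$ is at most $2$. Otherwise $d(z)=3$ and $\tau(zc)=2$, and the deficit is $1$.

Suppose that $c'\ne c$ is also assigned to $x$, through a path $xa'b'c'$. Consider a $5$-path from $a$ to $b'$. It cannot end with $xa'b'$, since $xc\notin E(G)$. So it ends with $c'b'$. If it began with $ax$, its subpath from $x$ to $c'$ would form a $6$-cycle with $xa'b'c'$. Hence it is $abcvc'b'$ for some $v$. As the neighbour of $b^*$ other than $c$ lies in $A$, we have $v=z$.

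Thus all the vertices assigned to $x$ have $z$ as their neighbour in $A$, and there are at most $d(z)-1$ of them. Their total deficit is at most $2$, whether $d(z)=2$ or $d(z)=3$.\qed

\medskip
By Claims 1--4, the total deficit is at most $(14+6+3+2+2)|L|=27|L|$. This proves Theorem~\ref{nopar}.\qed

\section{Proof of Theorem~\ref{par}}

By~\eqref{total}, we have to show that $\rho(V)\ge-1$. Let $x$ and $y$ be the ends of two parallel threads. They are adjacent by Lemma~\ref{thread}(b). They are not supports, and by~\eqref{common} they have no common neighbour. Put
\[
X=N(x)\setminus\{y\},\qquad Y=N(y)\setminus\{x\},\qquad W=X\cup Y.
\]
Let $v\in V(G)\setminus\{x,y\}$. One of the two threads, say $xabcy$, avoids $v$. The $5$-paths from $v$ to $b$, $a$ and $c$ give the following.
\begin{itemize}
\item[(P1)] There is a $3$-path from $v$ to $x$ or to $y$.
\item[(P2)] There is a $4$-path from $v$ to $x$ or a $2$-path from $v$ to $y$. The same holds with $x$ and $y$ exchanged.
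\end{itemize}
Applying these to the leaves, we obtain:
\begin{itemize}
\item[(P3)] Every support has a neighbour in $W\cup\{x,y\}$. If a support $s$ lies in $X$ (respectively $Y$), then $xs$ (respectively $ys$) lies on a $4$-cycle.
\end{itemize}

\claim1 After possibly exchanging $x$ and $y$, there is a vertex $p\in X$, not a support, such that $P=N(p)\cap X$ and $Q=N(p)\cap Y$ have the following properties.
\begin{enumerate}[(a)]
\item $|P|\ge1$ and $|Q|\ge2$.
\item No vertex of $P\cup Q$ has a neighbour in $W\setminus\{p\}$.
\item Every $2$-path from $Q$ to $X$, and every $2$-path from $P$ to $Y$, has middle vertex $p$.
\end{enumerate}

\pf For a thread $xabcy$, the $5$-path from $b$ to $x$ begins with $bcy$, and so contains an edge between $X$ and $Y$. Two disjoint edges between $X$ and $Y$ would lie on a $6$-cycle through $x$ and $y$. Hence all such edges share a vertex $p$, and we may assume that $p\in X$. Let $q\in Q$.

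There is no $4$-path from $p$ to $y$. Indeed, such a path contains $x$ by~\eqref{common}. A path $pxuvy$ would contain an edge between $X$ and $Y$ avoiding $p$. A path $puxvy$ would contain a common neighbour of $x$ and $y$. In a path $puvxy$ we have $v\in X\setminus\{p\}$, so $u\notin Y$, and $xvupqy$ is a $6$-cycle.

Consequently $p$ is not a support, and $P\ne\emptyset$ by (P2). Let $r\in P$. If $Q=\{q\}$, then $pq$ is the only edge between $X$ and $Y$. The same argument then gives $q$ a neighbour $v\in Y$, and $xrpqvy$ is a $6$-cycle. This proves (a).

Now let $r\in P$ and $q\in Q$ be arbitrary. A neighbour $v\in X\setminus\{p\}$ of $r$ gives the $6$-cycle $xvrpqy$, and a neighbour $v\in Y$ of $q$ gives the $6$-cycle $xrpqvy$. Together with the choice of $p$, this proves (b).

Suppose that $qtv$ is a path with $v\in X$ and $t\ne p$. By (b), $t\notin W\cup\{x,y\}$. There is then a $6$-cycle, namely $xrptqy$ if $v=p$, $vtqyq'p$ with $q'\in Q\setminus\{q\}$ if $v\in P$, and $xvtqpr$ otherwise. Likewise, a path $rtv$ with $v\in Y$ and $t\ne p$ gives the $6$-cycle $xprtvy$. This proves (c).\qed

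\medskip
Let $H=\{x,y,p\}\cup P\cup Q$, and put
\[
\pi=2|P|-\sigma(P)\ge1,\qquad \kappa=2|Q|-\sigma(Q)\ge2.
\]
By Claim 1, $e(H)=2+2|P|+2|Q|$. Hence
\begin{equation}\label{rhoH}
\rho(H)=\pi+\kappa-6\ge-3.
\end{equation}
Among the sets $S$ with $H\subseteq S\subseteq V$, choose one with $\rho(S)$ maximum and, subject to this, with $|S|$ maximum. Lemma~\ref{closed} applies to $S$.

\claim2 We have $\rho(S)\ge-1$. If equality holds, then either $\pi=1$ and $\kappa\le3$, or $(\pi,\kappa)=(2,3)$.

\pf By~\eqref{rhoH}, both assertions follow once we show that $\rho(S)\ge\rho(H)+1$ if $\pi=1$, and that $\rho(S)\ge\rho(H)+2$ if $\kappa=2$.

If $\pi=1$, then $P$ consists of a single support $r$. By (P3), $xr$ lies on a $4$-cycle, and $G[H]$ has no such cycle. So $H$ is improvable by Lemma~\ref{ear}.

If $\kappa=2$, then $Q$ consists of two supports $q_1,q_2$. They are joined by a path $q_1tt'q_2$, and $t,t'\notin H$ by Claim 1(b,c). Suppose first that neither $t$ nor $t'$ is a support, and put $T=H\cup\{t,t'\}$. Then $\rho(T)\ge\rho(H)+1$. By Lemma~\ref{supp}(b), $t$ has a third neighbour which lies on a short cycle with $q_1t$ or $tt'$. If this neighbour is in $T$, the extra edge gives $\rho(T)\ge\rho(H)+4$. Otherwise $T$ is improvable by Lemma~\ref{ear}.

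So we may assume that $t$ is a support. Let $D$ be a dense patch containing $q_1$ and $t$. If $t'\notin D$, then $\rho(H\cup D)\ge\rho(H)+1$, and $tt'q_2$ is a $1$-ear of $H\cup D$, which gains at least one more. If $t'\in D$, then either $|D\setminus H|\in\{2,3\}$, or $|D\setminus H|=4$ and $t'q_2$ lies in neither $G[H]$ nor $G[D]$. In both cases Lemma~\ref{patch} gives $\rho(H\cup D)\ge\rho(H)+2$.\qed

\claim3 $W\subseteq S$.

\pf Suppose that $v\in X\setminus S$; the argument for $Y$ is the same. By (P1), there is a path $vv_1v_2v_3$ with $v_3\in\{x,y\}$. Since $x$ and $y$ have no common neighbour, $v_1\notin\{x,y\}$. By Lemma~\ref{closed}(a), $xvv_1v_2v_3$ is a $3$-ear of $S$. In particular $v_2\in W\setminus S$. By Lemma~\ref{closed}(b), one of $v,v_2$ is a support. Now (P3) contradicts Lemma~\ref{closed}(c).\qed

\medskip
Let $R_1$ be the set of vertices of $V\setminus S$ with a neighbour in $S$, and let $R_2=V\setminus(S\cup R_1)$. By Lemma~\ref{closed}(a), $R_1$ is independent and each of its vertices has exactly one neighbour in $S$, called its \emph{parent}. By Claim 3 and (P1), every vertex of $R_2$ has a neighbour in $R_1$ whose parent is in $W$. By Claim 3 and (P3), there is no support in $R_2$. A vertex of degree two in $R_2$ has exactly one neighbour in $R_1$, since otherwise it lies on a $3$-ear with no support among its inner vertices.

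Call $v\in R_2$ \emph{weak} if both $v$ and its neighbour in $R_1$ have degree two. Call a weak vertex \emph{bad} if its neighbour in $R_2$ also has degree two. Let $\beta$ be the number of bad vertices.

\claim4 $\rho(V)\ge\rho(S)-\beta/2$.

\pf For $v\in R_2$, let $k(v)=|N(v)\cap R_1|$ and $m(v)=|N(v)\cap R_2|$. Give each $z\in R_1$ the charge $-1-\sigma(z)$, each $v\in R_2$ the charge $3k(v)-4$, and each edge inside $R_2$ the charge $3$. The total charge is $\rho(V)-\rho(S)$. We move it by two rules.
\begin{enumerate}[(1)]
\item An edge inside $R_2$ gives $3/2$ to each end, unless one end is weak and the other has degree at least three. In that case it gives $2$ to the weak end and $1$ to the other.
\item Each $z\in R_1$ takes $(1+\sigma(z))/(d(z)-1)$ from each of its $d(z)-1$ neighbours in $R_2$.
\end{enumerate}
All the charge now lies on $R_2$. Let $v\in R_2$, $k=k(v)\ge1$ and $m=m(v)$.

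Suppose that $d(v)=2$. Its neighbour in $R_1$ is not a support. If $v$ is not weak, it ends with at least $-1+\frac32-\frac12=0$. If $v$ is weak but not bad, it ends with $-1+2-1=0$. If $v$ is bad, it ends with $-\frac12$.

Suppose that $d(v)\ge3$. Each neighbour in $R_1$ takes at most $1$, except that a support of degree two takes $2$. If $v$ is adjacent to no such support, it ends with at least $3k-4+m-k\ge0$. Now let $s$ be a support of degree two adjacent to $v$. By Lemma~\ref{closed}(c), no short cycle passes through a vertex of degree two in $R_1$, or through a weak vertex. Hence, by Lemma~\ref{supp}(b), $v$ has no neighbour of either kind other than $s$. So $v$ ends with at least
\[
3k-4+\tfrac32m-(k+1)=\tfrac32(k+m)+\tfrac12k-5\ge0.
\]
This proves the claim.\qed

\medskip
For a bad vertex $v$, let $v'$ be its neighbour in $R_2$. Let $z,z'$ be the neighbours of $v,v'$ in $R_1$, and let $u,u'\in W$ be the parents of $z,z'$, respectively. Then $uzvv'z'$ is a thread, so $u$ and $z'$ are not supports. We call $u$ the \emph{anchor} of $v$. Observe that
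\begin{equation}\label{exit}
\text{every path of length at most three from $z'$ to $S$ begins with $z'u'$.}
\end{equation}
Indeed, any other such path passes through $R_2$ and then $R_1$. With $u'z'$ it forms a $3$-ear having at most one support among its inner vertices, contrary to Lemma~\ref{closed}(b).

The $5$-path from $v$ to $u$ begins with $vv'z'$, and by~\eqref{exit} its next vertex is $u'$. Therefore
\begin{equation}\label{distinct}
u\ne u'.
\end{equation}

\claim5 Distinct bad vertices have distinct anchors. If they are non-adjacent, then their anchors are adjacent.

\pf Let $v_1,v_2$ be distinct bad vertices, and use the notation above with subscripts. If $u_1=u_2$, then Lemma~\ref{thread}(b) gives $u_1z_1'\in E(G)$, contrary to~\eqref{distinct}.

Suppose that $v_1v_2\notin E(G)$ and $u_1u_2\notin E(G)$. The middle edge of a $5$-path from $v_1$ to $v_2$ joins $\{u_1,z_1'\}$ to $\{u_2,z_2'\}$. As $R_1$ is independent, we may assume that it is $u_1z_2'$. That is, $u_1=u_2'$.

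The vertices $v_1$ and $v_2'$ are distinct and non-adjacent. Take a path $v_1t_1t_2t_3t_4v_2'$, so that $t_2\in\{u_1,z_1'\}$. If $t_4=v_2$, then $t_2=u_2$, which is impossible. So $t_4=z_2'$. If $t_2=u_1=u_2'$, then $z_2't_3t_2$ contradicts~\eqref{exit}. Thus $t_3$ is a common neighbour of $z_1'$ and $z_2'$. If $t_3\in S$, then $u_1'=u_2'=u_1$, contrary to~\eqref{distinct}. Otherwise $z_2't_3z_1'u_1'$ contradicts~\eqref{exit}.\qed

\claim6 If $\rho(S)=-1$, then $\beta\le1$.

\pf By Claim 2, $\kappa\le3$. So $Q$ contains a support $q$, and at most one vertex of $Q$ is not a support. Let $v$ be a bad vertex, with the notation above, and let $s\in P\cup Q$ be any support. There are $4$-paths to $s$ from $v$, $v'$ and $z$. By~\eqref{exit}, they show respectively that
\begin{enumerate}[(i)]
\item there is a $2$-path from $s$ to $u$, or $su'\in E(G)$;
\item there is a $2$-path from $s$ to $u'$, or $su\in E(G)$;
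\item there is a $3$-path from $s$ to $u$, or $s=u'$.
\end{enumerate}
By Claim 1(b,c), $p$ is the only neighbour of $q$ in $W$, and no $2$-path joins $q$ to $p$. So if one of $u,u'$ equals $p$, then (i) or (ii) with $s=q$ shows that the other does too. By~\eqref{distinct}, neither equals $p$. Hence $s$ is adjacent to neither $u$ nor $u'$, and (ii) gives $s\ne u'$. We conclude that
\begin{equation}\label{reach}
\text{every support in $P\cup Q$ is joined to $u$ by a $2$-path and by a $3$-path.}
\end{equation}
Applying this to $q$ and using Claim 1(c), we get $u\in P\cup Y$.

Suppose that $\pi=1$. The only vertex of $P$ is a support, so $u\in Y$. By~\eqref{reach} and Claim 1(c), $u\in Q$. Thus every anchor is the unique vertex of $Q$ that is not a support, and $\beta\le1$ by Claim 5.

It remains to consider $(\pi,\kappa)=(2,3)$, where we show that $v$ cannot exist. Here $\rho(H)=\rho(S)$, so $H$ is not improvable. By Lemma~\ref{ear}, it has no $1$-ear or $2$-ear. Applying (P2) to $z$, we see that the edge from $u$ to $\{x,y\}$ lies on a $4$-cycle $C$. If $u\in P$, then $P=\{u\}$, and $C$ is not contained in $G[H]$. If $u\in Q$, then the $3$-path from $q$ to $u$ is not contained in $G[H]$. Each case gives a $1$-ear or a $2$-ear of $H$. Hence $u\in Y\setminus Q$, and $C$ meets $H$ only in $y$.

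Let $D=V(C)$ if $C$ contains no support, and otherwise let $D$ be a patch containing $V(C)$. In the latter case, Lemma~\ref{patch} shows that $D$ is sparse and $D\cap H=\{y\}$. Also $\sigma(D)\le2$ in that case, because one of $y,u$ lies in the part of size three and neither is a support. Put $T=H\cup D$. By~\eqref{eargain} or Lemma~\ref{patch}(b), $\rho(T)\ge\rho(H)$, so $\rho(T)=\rho(S)$. It follows that $G[T]$ consists of $G[H]$ and a copy of $C_4$ or $K_{2,3}$ attached at $y$, with no further edges.

In $G[T]$, every path from $q$ to $u$ passes through $y$, and neither $qy$ nor $yu$ lies in a triangle. So the $3$-path from $q$ to $u$ given by~\eqref{reach} leaves $T$. By Lemma~\ref{ear}, $T$ is improvable, contrary to the choice of $S$.\qed

\medskip
We can now finish the proof. If $\beta\le3$, then Claims 2, 4 and 6 give $\rho(V)\ge-3/2$. Since $\rho(V)$ is an integer, $\rho(V)\ge-1$.

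Let $\beta\ge4$, and let $U\subseteq W$ be the set of anchors. A bad vertex has at most one bad neighbour. So by Claim 5, $|U|=\beta$ and $G[U]$ has minimum degree at least two. By Claim 1(b), $U$ avoids $P\cup Q$, and hence also $p$. Thus $U\cap H=\emptyset$. There are at least $\beta$ edges inside $U$ and $\beta$ edges from $U$ to $\{x,y\}$, while $\sigma(U)=0$. Therefore
\[
\rho(S)\ge\rho(H\cup U)\ge\rho(H)+6\beta-4\beta\ge2\beta-3,
\]
and Claim 4 gives $\rho(V)\ge3\beta/2-3>0$. This proves Theorem~\ref{par}.\qed

\section*{Appendix}

\pfof{Lemma~\ref{supp}} For (a), take a $5$-path from the leaf of $s$ to a vertex of $V\setminus\{s\}$, or to another leaf, and delete the leaves. In particular, a $4$-path joins $s$ to each vertex of $N(s)$, so $d(s)\ge2$. The other vertices of $V$ have the same degree in the core as in $G$. Hence the core has minimum degree at least two.

For (b), take a $4$-path $sv_1v_2v_3u$. It contains $t$ by~\eqref{common}. If $t=v_1$, use the cycle $tv_2v_3u$ with $t'=v_2$. If $t=v_2$, use the triangle $sv_1t$ with $t'=v_1$. If $t=v_3$, use the cycle $sv_1v_2t$ with $t'=v_2$.

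For (c), let the cycle be $stut'$. By~\eqref{common}, a $4$-path from $s$ to $u$ has inner vertices $t,t'$ and one more vertex $w$. Let $D=\{s,t,u,t',w\}$. Clearly $G[D]$ has minimum degree at least two. If $w$ is not the middle vertex of the path, then $tt'\in E(G)$ and $e(D)\ge7$. Otherwise $G[D]$ contains $K_{2,3}$ with parts $\{t,t'\}$ and $\{s,u,w\}$. If moreover $t$ or $t'$ is a support, then a $4$-path from $t$ to $t'$ has inner vertices $s,u,w$ by~\eqref{common}, and again $e(D)\ge7$.\qed

\pfof{Lemma~\ref{thread}} Suppose that $C$ is a cycle of length at least four in which every vertex other than $x$ has degree two. The only paths from $x$ to another vertex of $C$ are the two arcs of $C$. A vertex at distance two from $x$ forces $C$ to have length $7$. Then no $5$-path joins $x$ to a vertex of $C$ at distance three from it. This proves (a).

For (b), let $xabcy$ and $xa'b'c'y'$ be distinct threads, so that $a\ne a'$. If one contained an inner vertex of the other, their union would be a cycle contradicting (a). So $a$ is adjacent to neither $a'$ nor $b'$.

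Consider a $5$-path from $a$ to $b'$. If it begins with $ax$, it has the form $axvy'c'b'$, and $xvy'c'b'a'$ is a $6$-cycle. Hence it is $abcyvb'$ with $v\in\{a',c'\}$, which forces $v=c'$ and $y=y'$. Finally, a $5$-path from $a$ to $a'$ cannot use both $ax$ and $xa'$. By symmetry we may assume that it is $abcyva'$. Then $v=x$, and so $xy\in E(G)$.\qed

\pfof{Lemma~\ref{patch}} Let $m$ be the number of edges of $G[D]$ that meet $D\setminus T$. Then
\[
\Delta\ge3m-4k-\sigma(D\setminus T)\ge3m-5k,
\]
and an edge of $G[T\cup D]$ in neither $G[T]$ nor $G[D]$ contributes a further $3$. If $D$ is dense, then $m\ge2,4,6,7$ for $k=1,2,3,4$, respectively. This gives (a).

Let $D$ be sparse. For $k\le2$ we have $m\ge2k$. For $k=3$, either $m=6$, or $m=5$ and $D\setminus T$ meets the part of size two, so that $\sigma(D\setminus T)\le2$. For $k=4$ we have $m=6$. This gives (b).\qed

\pfof{Lemma~\ref{ear}} A $1$-ear makes $T$ improvable by~\eqref{eargain}. So assume that $T$ has no $1$-ear, and let $z_0z_1z_2z_3$ be a $2$-ear. If neither $z_1$ nor $z_2$ is a support, we use~\eqref{eargain} again.

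If both are supports, they lie in a dense patch $D$. When $D$ meets $T$, Lemma~\ref{patch}(a) applies. Otherwise the edges of $G[D]$, together with $z_0z_1$ and $z_2z_3$, give $\rho(T\cup D)-\rho(T)\ge3\cdot9-25>0$.

Finally, suppose that $z_1$ is a support and $z_2$ is not. The set $T'=T\cup\{z_1,z_2\}$ has $\rho(T')\ge\rho(T)$, so it suffices to improve $T'$. Lemma~\ref{supp}(b), applied to $z_1z_2z_3$, gives a short cycle $C$ containing an edge of $G[T']$ and a neighbour of $z_2$ other than $z_1,z_3$. This neighbour is outside $T'$, since $T$ has no $1$-ear. If $C$ is a triangle or contains no support, then~\eqref{eargain} shows that $T'$ is improvable. Otherwise $V(C)$ lies in a patch $D$ with $1\le|D\setminus T'|\le3$, and Lemma~\ref{patch} applies.\qed

\pfof{Lemma~\ref{closed}} Part (a) follows from Lemma~\ref{ear}. The same lemma and the hypothesis on $S$ give the following:
\begin{equation}\label{near}
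\text{if $S\subseteq T\subseteq V$ and $\rho(T)\ge\rho(S)-1$, then $T$ has no $1$-ear or $2$-ear.}
\end{equation}

For (b), suppose that a $3$-ear has at most one support among its inner vertices, and let $T$ be the union of $S$ and these inner vertices. By~\eqref{eargain} and the hypothesis on $S$, exactly one inner vertex $s$ is a support, and $\rho(T)\ge\rho(S)-1$. Choose a subpath $stu$ of the ear in which $t$ is an inner vertex. By Lemma~\ref{supp}(b), some short cycle contains an edge of $stu$ and a neighbour $t'\notin\{s,u\}$ of $t$. By (a), $t'\notin T$. This contradicts~\eqref{near}.

For (c), let $C$ be a short cycle that meets both $S$ and $V\setminus S$. By (a) and (b), $C$ is a $4$-cycle containing a support, so $V(C)$ lies in a patch $D$. Put $T=S\cup D$. Since $\rho(T)<\rho(S)$, Lemma~\ref{patch} shows that $D$ is sparse, $|D\cap S|=1$, $\sigma(D\setminus S)=3$ and $\rho(T)\ge\rho(S)-1$. The three supports form the part of size three, so the vertex of $D\cap S$ lies in the other part $\{t,t'\}$. By (a), the only neighbours of these supports in $T$ are $t$ and $t'$, which are non-adjacent. Hence a $3$-path between two of the supports leaves $T$, contrary to~\eqref{near}.\qed

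\end{document}
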